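\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\DeclareMathOperator{\Um}{Um}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}

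\begin{document}

\title[Stably free modules in several variables]{On stably free modules over Laurent polynomial rings in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stably free modules, unimodular rows, Laurent polynomial rings, non-Noetherian rings, zero-cycles}

\begin{abstract}
Let $R$ be a commutative ring of Krull dimension $d\geq1$, and let $A=R[X_1^{\pm1},\dots,X_k^{\pm1},X_{k+1},\dots,X_m]$. We prove that $\E_n(A)$ is transitive on $\Um_n(A)$ for $n\geq d+\max(2,m)$, and that this bound is optimal for all $d$, $k$ and $m$. Yengui and Abedelfatah conjectured that stably free $A$-modules of rank $>d$ are free. We show that this is true in two variables and false in three or more, for every $d\geq1$.
\end{abstract}
\maketitle

\section{Introduction}

All rings are commutative with $1$, and need not be Noetherian. We write $\dim R$ for the Krull dimension of $R$, $\Um_n(R)$ for the set of rows in $R^n$ whose entries generate the unit ideal, and $\E_n(R)$ for the group generated by the elementary matrices $\E_{ij}(\lambda)$. The notation $u\sim_{\E}v$ means that $v\in u\E_n(R)$. A row $v\in\Um_n(R)$ is \emph{trivial} if $v\sim_{\E}e_1$, and \emph{completable} if it is a row of an invertible matrix. It is completable exactly when the stably free module $\ker(v\colon R^n\to R)$, of rank $n-1$, is free. For $m\geq1$ and $0\leq k\leq m$ we put
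$$A=R[X_1^{\pm1},\dots,X_k^{\pm1},X_{k+1},\dots,X_m].$$

The starting point is the following theorem from \cite{Su}.

\begin{thm}[Suslin]
If $R$ is Noetherian and $n\geq\max(3,\dim R+2)$, then $\E_n(A)$ is transitive on $\Um_n(A)$.
\end{thm}

Gubeladze \cite{Gub} extended it to monoid algebras over Noetherian rings. In one variable the Noetherian hypothesis was removed in \cite{Ye} for $k=0$, and in \cite{Ab} for $k=1$.

\begin{thm}[Yengui, Abedelfatah]\label{one}
If $m=1$ and $n\geq\dim R+2$, then $\E_n(A)$ is transitive on $\Um_n(A)$.
\end{thm}

Gupta \cite{Gup} proved a version for projective modules, again in one variable. In several variables, Yengui \cite[Conjecture 8]{Ye} conjectured for $k=0$ that finitely generated stably free $A$-modules of rank $>\dim R$ are free, and Abedelfatah \cite[Conjecture 3.14]{Ab} conjectured it for all $k$. This is known for $\dim R=0$; see \cite{BC,Gup}. The case $\dim R=1$ is recorded as a conjecture in \cite{LQ}.

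We determine the exact range in any number of variables.

\begin{thm}\label{upper}
Let $d\geq1$ and $\dim R\leq d$. Then $\E_n(A)$ is transitive on $\Um_n(A)$ for all $n\geq d+\max(2,m)$.
\end{thm}

\begin{thm}\label{lower}
Let $d\geq1$, $m\geq2$ and $d+m\geq4$, and let $0\leq k\leq m$. There is a domain $R$ of dimension $d$ such that $A$ has a unimodular row of length $d+m-1$ which is not completable. One can take $R$ of characteristic $p$, for any prime $p$ dividing $d+m-2$. If $k=m$, one can also take $R$ to contain $\mathbb{Q}$.
\end{thm}

So the bound of Theorem \ref{one} remains valid in two variables, and each further variable raises it by exactly one. Both conjectures are true for $m=2$, and both are false for every $m\geq3$ and $d\geq1$. The dependence on $m$ disappears if the valuative dimension is used instead (Proposition \ref{val}).

To prove Theorem \ref{upper}, we write one entry of the row, modulo the others, as a quotient of two polynomials which are monic in different variables. To prove Theorem \ref{lower}, we show that a completion would make a certain zero-cycle divisible by $d+m-2$. We exclude this by Mumford's method \cite{Mu} of letting zero-cycles act on differential forms.

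Two earlier counterexamples are related to ours. Kelly \cite{Ke} constructed one-dimensional rings with nonzero $K$-groups in arbitrarily negative degrees. Our one-dimensional ring of characteristic zero is essentially his toric example. Sch\"appi \cite{Sc} disproved the Hermite ring conjecture by finding a stably free $R[X]$-module which is not extended from $R$. By Theorem \ref{one} such a module has rank at most $\dim R$, so it does not itself contradict the conjectures above. The case $k=0$ of Theorem \ref{lower} gives another disproof of the Hermite ring conjecture.

\section{Preliminary results on unimodular rows}

We use the following known results. They hold over arbitrary commutative rings.

\begin{thm}[Heitmann \cite{He}; see also {\cite[Theorem 2.4]{CLQ}}]\label{heit}
If $\dim D\leq e$ with $e\geq0$, then every unimodular row over $D$ of length at least $e+2$ is trivial.
\end{thm}

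\begin{thm}\label{known}
Let $B$ be a ring, let $h\in B[X]$ be monic, and let $n\geq3$.
\begin{enumerate}
\item[(a)] \emph{(Quillen, Suslin; \cite[V.2.2]{La})} A finitely generated projective $B[X]$-module which becomes free over $B[X]_h$ is free.
\item[(b)] \emph{(Suslin \cite[Corollary 5.7]{Su})} A matrix in $\GL_n(B[X])$ which lies in $\E_n(B[X]_h)$ lies in $\E_n(B[X])$.
\item[(c)] \emph{(Rao \cite[Theorem 2.3]{Ra})} Let $v\in\Um_n(B[X])$. If $v\sim_{\E}v(0)$ over $B_{\fn}[X]$ for every maximal ideal $\fn$, then $v\sim_{\E}v(0)$ over $B[X]$.
\end{enumerate}
\end{thm}

The next two lemmas are standard.

\begin{lem}\label{rigid}
A vector bundle $\cE$ on $\PP^1_B$ which is trivial on the fibre over every maximal ideal of $B$ is pulled back from $\Spec B$.
\end{lem}

\begin{proof}
The complex $R\Gamma(\PP^1_B,\cE)$ is perfect and commutes with base change \cite{St}. Since $H^1$ vanishes on the closed fibres, it is a finitely generated projective module $P$ in degree zero. The map $P\otimes_B\cO\to\cE$ is an isomorphism at all closed points, hence everywhere.
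\end{proof}

\begin{lem}\label{approx}
Let $D$ be a ring, $t\in D$, $n\geq1$, and let $a\in\Um_n(D_t)$ become trivial over $D_{t(1+tD)}$. Then there is $c\in\Um_n(D)$ with $c\equiv e_1 \pmod{tD}$ and $a\sim_{\E}c$ over $D_t$.
\end{lem}

\begin{proof}
For some $s\in1+tD$ and some $\lambda_l\in D_{ts}$ we have $a\prod_l\E_{i_lj_l}(\lambda_l)=e_1$. Since $s$ is a unit modulo every power of $t$, for each $N$ we can choose $\mu_l\in D_t$ with $\mu_l-\lambda_l$ in the image of $t^ND_s$. Put $\varepsilon=\prod_l\E_{i_lj_l}(\mu_l)\in\E_n(D_t)$.

The entries of $a\varepsilon-e_1$ are the values at the differences $\mu_l-\lambda_l$ of fixed polynomials over $D_{ts}$ without constant term. So for large $N$ there is $c'\in D_s^n$ with $a\varepsilon=e_1+tc'$ over $D_{ts}$. As $t$ and $s$ are comaximal, $a\varepsilon$ and $e_1+tc'$ glue to a row $c\in D^n$. It is unimodular over $D_t$ and congruent to $e_1$ modulo $t$, hence unimodular.
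\end{proof}

\begin{defns}
We write $B\{X\}$ for either $B[X]$ or $B[X,X^{-1}]$, and similarly in several variables. Thus $A=R\{X_1,\dots,X_m\}$. An element of $B[X]$ is \emph{special} if it is monic. An element of $B[X,X^{-1}]$ is \emph{special} if its highest and lowest coefficients are both $1$. The special elements form a multiplicative set.

For $N\geq1$ put $q_N(X)=X^N$ in the polynomial case, and $q_N(X)=X^N+X^{-N}$ in the Laurent case. For $f\in A$, let $\|f\|$ be the sum of the absolute values of all the exponents in all the monomials of $f$.
\end{defns}

The next proposition is the analogue of Theorem \ref{known}(b) for rows, and may be known to experts. For a row having $h$ as an entry it is \cite[Corollary 2.5]{Ra} and \cite[Theorem 3.4]{Ab}.

\begin{prop}\label{monic}
Let $n\geq3$, and let $h\in B\{X\}$ be special. If $v\in\Um_n(B\{X\})$ is trivial over $B\{X\}_h$, then it is trivial over $B\{X\}$.
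\end{prop}

\begin{proof}
We begin with $B\{X\}=B[X]$. Put $t=X^{-1}$. The localization $B\langle X\rangle$ of $B[X]$ at all monic polynomials equals $B[t]_{t(1+tB[t])}$.

Suppose first that $B$ is local, with residue field $\kappa$. Let a bar denote passage from $B$ to $\kappa$. Since $\kappa[X]$ is Euclidean, we may assume that $\bar v=e_1$. Write $v=e_1\gamma$ with $\gamma\in\E_n(B\langle X\rangle)$. The matrix $\bar\gamma\in\SL_n(\kappa(X))$ has first row $e_1$, so it is a product of matrices $\E_{ij}(\lambda)$ with $i\neq1$. Lift this product to a matrix $\gamma'$ over $B\langle X\rangle$ with $e_1\gamma'=e_1$. After replacing $\gamma$ by $\gamma'^{-1}\gamma$, we have $\bar\gamma=1$.

For a suitable $s\in1+tB[t]$, the matrix $\gamma$ glues the trivial bundles on $\Spec B[t]_s$ and $\Spec B[X]$ to a bundle on $\PP^1_B$. By Lemma \ref{rigid} this bundle is trivial. So $\gamma=\beta\alpha$ with $\beta\in\GL_n(B[t]_s)$ and $\alpha\in\GL_n(B[X])$. The row $v\alpha^{-1}=e_1\beta$ and the unit $\det\alpha=\det\beta^{-1}$ are regular on all of $\PP^1_B$, hence constant. After adjusting $\alpha$ and $\beta$ by a constant diagonal matrix, both have determinant $1$. Then $\beta$ is in $\E_n$ over the local ring $B[t]_{1+tB[t]}$, so $\alpha\in\E_n(B\langle X\rangle)$. By Theorem \ref{known}(b), $\alpha\in\E_n(B[X])$. Thus $v$ is equivalent to a row over the local ring $B$, and is trivial.

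Now let $B$ be arbitrary. The local case and Theorem \ref{known}(c) give $v\sim_{\E}v(0)$, so $v(0)$ is trivial over $B\langle X\rangle$. By Lemma \ref{approx} there is $c\in\Um_n(B[t])$ with $c(0)=e_1$ and $c\sim_{\E}v(0)$ over $B[t,t^{-1}]$. For each maximal ideal $\fn$ the row $v(0)$ is trivial over $B_{\fn}$. So $c$ is trivial over $B_{\fn}[t]_t$, and by the local case over $B_{\fn}[t]$. Theorem \ref{known}(c) gives $c\sim_{\E}e_1$. Setting $t=1$ we get $v(0)\sim_{\E}c(1)\sim_{\E}e_1$.

Finally let $B\{X\}=B[X,X^{-1}]$. We may assume that $h$ is a monic polynomial in $1+XB[X]$. By Lemma \ref{approx}, $v$ is equivalent to a row $c\in\Um_n(B[X])$. This row is trivial over $B[X]_{Xh}$, hence over $B[X]$ by the polynomial case.
\end{proof}

\begin{lem}\label{root}
Let $R\{X\}\to L$ be a homomorphism to a field. Suppose that the image of $R$ is a field over which the image of $X$ is algebraic. Then the kernel contains a special element.
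\end{lem}

\begin{proof}
Let $f$ be the minimal polynomial of the image of $X$. In the Laurent case $f(0)\neq0$, and we replace $f$ by $(X+f(0)^{-1})f$. Now lift the coefficients to $R$, lifting $1$ to $1$.
\end{proof}

\begin{lem}\label{qf}
For $1\leq i\leq m$ let $f_i,b_i\in A$ and $N_i>\|f_i\|+\|b_i\|$. Let $C$ be the quotient of $A$ by the $m$ elements $f_i+q_{N_i}(X_i)b_i$. If each $b_i$ is a unit in $C$, then $C\otimes_R\kappa(\fp)$ is finite over $\kappa(\fp)$ for every prime ideal $\fp$ of $R$.
\end{lem}

\begin{proof}
Otherwise some fibre contains an integral curve, with function field $M$ over $\kappa(\fp)$. Let $\xi_i\in M$ be the image of $X_i$. For $a\in M$ let $\hgt(a)$ be the degree of its divisor of poles, with $\hgt(0)=0$. This function is subadditive on sums and on products, and $\hgt(1/a)=\hgt(a)$. It vanishes exactly on the elements algebraic over $\kappa(\fp)$. Choose $i$ such that $H=\hgt(\xi_i)$ is maximal. Then $H>0$, and
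$$N_iH\leq\hgt\bigl(q_{N_i}(\xi_i)\bigr)=\hgt\bigl(f_i(\xi)/b_i(\xi)\bigr)\leq(\|f_i\|+\|b_i\|)H,$$
which is a contradiction.
\end{proof}

\section{Preliminary results on zero-cycles}

Differential forms are absolute, that is, taken over $\mathbb{Z}$. We write $\dlog a=da/a$. The following theorem says that they form a reciprocity functor. Part (b) is condition (MC) of \cite{IR} for the empty modulus.

\begin{thm}[{\cite[\S2.6]{IR}}]\label{recip}
Let $r\geq0$. For the finite extensions $L/K$ of finitely generated fields there are additive maps $\Tr_{L/K}\colon\Omega^r_L\to\Omega^r_K$ with the following properties.
\begin{enumerate}
\item[(a)] They are transitive, and $\Tr_{L/K}\omega=[L:K]\omega$ for $\omega\in\Omega^r_K$. For separable $L/K$ the trace is the sum of the conjugates.
\item[(b)] Let $\Gamma$ be a regular connected projective curve over $K$, let $\omega\in H^0(\Gamma,\Omega^r_\Gamma)$, and let $f\in K(\Gamma)^*$. Then
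$$\sum_{P\in\Gamma}\operatorname{ord}_P(f)\,\Tr_{\kappa(P)/K}\bigl(\omega|_{\kappa(P)}\bigr)=0.$$
\end{enumerate}
\end{thm}

The next proposition is a version with supports of the familiar divisibility of Chern classes on a suspension. We use Chow groups and Chern classes as developed in \cite{St}, where schemes need not be separated.

\begin{prop}\label{chern}
Let $F$ be a field, let $r\geq1$, and let $\cX$ be $\mathbb{A}^r_F$ or $\mathbb{G}^r_{m,F}$. Let $Z\subsetneq\cX$ be closed, with complement $U$. Let $\cE$ be a vector bundle of rank $r+1$ on $\PP^1_{\cX}$, with a section $s$ whose zero scheme is one reduced $F$-point, lying over $x\in\cX$. Suppose that $(\cE,s)\cong(\cO^{r+1},e_{r+1})$ on $\PP^1_U$. Then $x\in Z$ and $[x]\in r\CH_0(Z)$.
\end{prop}

\begin{proof}
Clearly $x\in Z$. Glue two copies $\cX_0,\cX_1$ of $\cX$ along $U$ to a smooth scheme $\cD$. It contains two disjoint closed copies $Z_0,Z_1$ of $Z$. We claim that
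\begin{equation}\label{prod}
c_i(\alpha)\cap c_j(\beta)\cap[\cD]=0\qquad(\alpha,\beta\in K_0(\cD),\ i,j\geq1).
\end{equation}
Indeed, $c_j(\beta)\cap[\cD]$ vanishes on $\cX_0$, because $\CH^j(\cX)=0$. So it comes from $Z_1$. The restriction of $\alpha$ to $Z_1$ factors through $K_0(\cX_1)=\mathbb{Z}$, so $c_i(\alpha)$ kills it.

Glue $(\cE,s)$ on $\PP^1_{\cX_1}$ to $(\cO^{r+1},e_{r+1})$ on $\PP^1_{\cX_0}$. This gives a bundle $\cF$ on $\PP^1_{\cD}$, with a section vanishing at one reduced point. That point lies over the copy $x_1\in Z_1$ of $x$. If $\varpi\colon\PP^1_{\cD}\to\cD$ is the projection, then
$$[x_1]=\varpi_*\bigl(c_{r+1}(\cF)\cap[\PP^1_{\cD}]\bigr).$$

By the projective bundle theorem \cite[\S8]{Qu}, $[\cF]=\varpi^*\alpha+\varpi^*\beta\cdot([\cO(1)]-1)$ with $\alpha,\beta\in K_0(\cD)$. The rank of $\beta$ is the degree of $\cF$ on a fibre, which is $0$. Put $\eta=c_1(\cO(1))$, so that $\eta^2=0$. Let $\psi_j(\beta)$ be the $j$-th power sum of the Chern roots of $\beta$. Since $(1+a+\eta)/(1+a)=1+\eta/(1+a)$, the splitting principle gives
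$$c(\cF)=c(\alpha)\Bigl(1+\eta\sum_{j\geq1}(-1)^j\psi_j(\beta)\Bigr).$$
Hence $[x_1]=\sum_{j=1}^r(-1)^jc_{r-j}(\alpha)\psi_j(\beta)\cap[\cD]$. By Newton's formula, $\psi_r$ is $(-1)^{r-1}rc_r$ plus products of Chern classes of positive degree. So (\ref{prod}) yields
$$[x_1]=-r\,c_r(\beta)\cap[\cD]\quad\text{in }\CH_0(\cD).$$

For a zero-cycle $z$ on $\cD$, the cycle $\delta(z)=z|_{\cX_1}-z|_{\cX_0}$ on $\cX$ is supported on $Z$. An integral closed curve in $\cD$ which meets $U$ has the same intersection with $\cX_0$ as with $\cX_1$, so $\delta$ kills its principal divisors. Any other integral curve lies in $Z_0$ or in $Z_1$. Thus $\delta$ induces a homomorphism $\CH_0(\cD)\to\CH_0(Z)$, and this sends $[x_1]$ to $[x]$.
\end{proof}

\section{The main results}

\begin{proof}[Proof of Theorem \ref{upper}]
By Theorem \ref{one} we may assume that $m\geq2$. After increasing $d$ we may assume that $n=d+m$. Let $v=(v_1,\dots,v_n)\in\Um_n(A)$.

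\emph{Step 1.} Choose $b\in\langle v_m,\dots,v_n\rangle$ with $b\equiv1$ modulo $\langle v_1,\dots,v_{m-1}\rangle$. For each $i<m$ replace $v_i$ by $v_i+q_{N_i}(X_i)b$, where $N_i>\|v_i\|+\|b\|$. These are elementary transformations, and $b$ is a unit modulo the new $v_1,\dots,v_{m-1}$.

Next choose $u\in A$ with $uv_n\equiv1$ modulo $\langle v_1,\dots,v_{n-1}\rangle$. Take $N>\|u\|$, and then $N_m>\|v_nq_N(X_1)\|$. Put
$$h=q_N(X_1)+u\,q_{N_m}(X_m),\qquad g=q_{N_m}(X_m)+v_n\,q_N(X_1).$$
Since $m\geq2$, the element $h$ is special in $X_1$ and $g$ is special in $X_m$. Moreover
\begin{equation}\label{key}
hv_n\equiv g\pmod{\langle v_1,\dots,v_{n-1}\rangle}.
\end{equation}
By Lemma \ref{qf}, the ring $C=A/\langle v_1,\dots,v_{m-1},g\rangle$ has finite fibres over $R$.

\emph{Step 2.} Let $S$ be the set of special elements of $R\{X_1\}$. Put $A'=S^{-1}A$ and $D=S^{-1}C$. A strict chain of primes of $C$ contracts to a strict chain in $R$. By Lemma \ref{root}, every prime of $C$ lying over a maximal ideal of $R$ meets $S$. Hence $\dim D\leq d-1$.

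Let $D'=D_{h(1+hD)}$. A prime of $D'$ is a prime $P$ of $D$ with $h\notin P$ and $P+hD\neq D$, and such a prime is not maximal. So $\dim D'\leq d-2$; for $d=1$ this means that $D'=0$.

By (\ref{key}), the row $a=(v_m,\dots,v_{n-1})$, of length $d$, is unimodular over $D_h$. It is trivial over $D'$, by Theorem \ref{heit} if $d\geq2$ and vacuously if $d=1$. By Lemma \ref{approx}, $a$ is equivalent over $D_h$ to a row which is unimodular over $D$. Lift that row to $c\in A'^{\,d}$.

\emph{Step 3.} The row $w=(v_1,\dots,v_{m-1},c,g)$ is unimodular over $A'$. The ring $A'$ has the form $B\{X_m\}$, and $w$ is trivial over $A'_g$. By Proposition \ref{monic}, $w$ is trivial over $A'$. Lifting the transformations of Step 2 to $A'_h$, and using (\ref{key}), we obtain over $A'_h$
$$v\diag(1,\dots,1,h)\sim_{\E}(v_1,\dots,v_{n-1},g)\sim_{\E}w\sim_{\E}e_1.$$
This diagonal matrix fixes $e_1$ and normalizes $\E_n(A'_h)$. So $v$ is trivial over $A'_h$, hence over $A_{sh}$ for some $s\in S$. Since $sh$ is special in $X_1$, Proposition \ref{monic} shows that $v$ is trivial over $A$.
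\end{proof}

The \emph{valuative dimension} $\dim_vR$ is the supremum of $\dim V$, taken over all primes $\fp$ and all valuation rings $V$ of $\kappa(\fp)$ containing $R/\fp$. One has $\dim R\leq\dim_vR$, with equality when $\dim R=0$. For this dimension the usual induction on the number of variables goes through. We include it to cover the case $d=0$.

\begin{prop}\label{val}
If $\dim_vR\leq d$ and $n\geq\max(3,d+2)$, then $\E_n(A)$ is transitive on $\Um_n(A)$, for all $k$ and $m$.
\end{prop}

\begin{proof}
Let $R'$ be the localization of $R\{X_1\}$ at its special elements. By Proposition \ref{monic} and induction on $m$, starting from Theorem \ref{heit}, it suffices to show that $\dim_vR'\leq d$.

Suppose that $R'/P\subseteq V\subseteq\kappa(P)$ is a valuation ring with $\dim V>d$. Let $V_0=V\cap\kappa(P\cap R)$, and let $L_0\subseteq L$ be the residue fields of $V_0$ and $V$. Abhyankar's inequality \cite[VI, \S10.3]{Bo} gives $\dim V+\operatorname{trdeg}(L/L_0)\leq\dim V_0+1$. So $\dim V_0=d$ and $L/L_0$ is algebraic. No proper valuation ring of $L_0$ contains the image of $R$, since its inverse image in $V_0$ would have dimension $>d$. Hence $L_0$ is integral over that image, which is therefore a field. By Lemma \ref{root} some special element maps to zero in $L$. This is impossible, because it is a unit of $R'$.
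\end{proof}

We now construct the examples. Two cases are treated together.

\begin{defns}
Fix $r\geq2$ and independent variables $x_1,\dots,x_r$. In case (P), braces denote polynomial rings, $k_0=\mathbb{F}_p$ for a prime $p$ dividing $r$, and
$$\theta=dx_1\wedge\dots\wedge dx_r,\qquad\phi=X_1^{r+1}+\dots+X_r^{r+1}.$$
In case (L), braces denote Laurent polynomial rings, $k_0=\mathbb{Q}$, and
$$\theta=\dlog x_1\wedge\dots\wedge\dlog x_r,\qquad\phi=X_1+\dots+X_r+(X_1\cdots X_r)^{-1}.$$
In both cases $F=k_0(x_1,\dots,x_r)$ and $\pi=1/\phi(x)$.

Let $\nu\colon F^*\to\mathbb{Z}$ be a nontrivial valuation, not necessarily surjective, which is trivial on $k_0$. We call $\nu$ \emph{polar} if $\nu(J)\leq0$ whenever
$$\theta=J\dlog a_1\wedge\dots\wedge\dlog a_r\qquad(J,a_1,\dots,a_r\in F^*).$$
\end{defns}

The following lemma is an elementary inequality of Izumi type.

\begin{lem}\label{izumi}
Polar valuations exist, and $\nu(\pi)>0$ for each of them. For every $a\in F^*$ there is a constant $M$ such that $|\nu(a)|\leq M\nu(\pi)$ for all polar $\nu$.
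\end{lem}

\begin{proof}
Write $\partial_i=\partial/\partial x_i$. For $\nu=-\deg$ and $a\in F^*$ we have $\nu(x_i\partial_ia/a)\geq0$. So each form $\dlog a_1\wedge\dots\wedge\dlog a_r$ equals $\Delta\dlog x_1\wedge\dots\wedge\dlog x_r$ with $\nu(\Delta)\geq0$. It follows that $-\deg$ is polar in both cases.

Let $\nu$ be polar. We apply the definition to $f$ together with the $x_j$, $j\neq i$, where $\partial_if\neq0$.

In case (P) we get $J=\pm f\prod_{j\neq i}x_j/\partial_if$. With $\mu=\max(0,-\nu(x_1),\dots,-\nu(x_r))$ this gives
\begin{equation}\label{der}
\nu(f)\leq\nu(\partial_if)+(r-1)\mu.
\end{equation}
An irreducible polynomial over $\mathbb{F}_p$ has a nonzero partial derivative. Factoring into irreducibles and using induction on the degree, we obtain
$$-\mu\deg f\leq\nu(f)\leq(r-1)\mu\deg f\qquad(0\neq f\in k_0[x]).$$
Since $\nu$ is nontrivial, $\mu>0$. Choose $i$ with $\nu(x_i)=-\mu$. As $\partial_i\phi(x)=x_i^r$, inequality (\ref{der}) gives $\nu(\phi(x))\leq-\mu$. So $\nu(\pi)\geq\mu$, and the assertions follow.

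In case (L) we get $J=\pm f/(x_i\partial_if)$, so $\nu(f)\leq\nu(x_i\partial_if)$. In characteristic zero, each term of a Laurent polynomial $f$ is obtained from $f$ by a polynomial in the operators $x_i\partial_i$ with rational coefficients. Hence $\nu(f)$ is the least value of $\nu$ on a monomial of $f$. In particular $-\nu(\pi)$ is the least of the $r+1$ numbers $\nu(x_1),\dots,\nu(x_r),-\sum_i\nu(x_i)$. These numbers have sum zero and are not all zero. So $\nu(\pi)>0$ and $|\nu(x_i)|\leq r\nu(\pi)$, and the assertions follow again.
\end{proof}

\begin{defns}
Let $\fm$ be the set of $a\in F$ for which there is an $\varepsilon>0$ such that $\nu(a)\geq\varepsilon\nu(\pi)$ for all polar $\nu$. It is a $k_0$-vector space closed under multiplication, with $\pi\in\fm$ and $1\notin\fm$. Let $\fm\{Y\}$ be the set of elements of $F\{Y_1,\dots,Y_{d-1}\}$ with all coefficients in $\fm$. For $d\geq1$ put
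$$R_d=k_0+\fm\{Y\}\subseteq F\{Y_1,\dots,Y_{d-1}\}.$$
In particular $R_1=k_0+\fm$.
\end{defns}

\begin{lem}\label{dim}
We have $R_d[1/\pi]=F\{Y_1,\dots,Y_{d-1}\}$, and $\fm\{Y\}$ is the only prime ideal of $R_d$ containing $\pi$. The domain $R_d$ has dimension $d$.
\end{lem}

\begin{proof}
By Lemma \ref{izumi}, for each $a\in F$ we have $\pi^Na\in\fm$ when $N$ is large. This proves the first assertion. If $f\in\fm\{Y\}$, then $f^N/\pi\in\fm\{Y\}$ for large $N$, and this proves the second. Hence $\dim R_d\leq d$. The kernels of the substitutions $Y_1=\dots=Y_j=1$, for $0\leq j\leq d-1$, form a strict chain of primes. They lie properly inside $\fm\{Y\}$, because $k_0\cap\fm=0$. So $\dim R_d=d$.
\end{proof}

Put $B=R_1\{X_1,\dots,X_r\}$ and $\cX=\Spec F\{X_1,\dots,X_r\}=\Spec B[1/\pi]$. We regard $x=(x_1,\dots,x_r)$ as an $F$-point of $\cX$.

\begin{prop}\label{nondiv}
Let $g\in1+\fm B$, and let $Z\subseteq\cX$ be its zero set. If $x\in Z$, then $[x]\notin r\CH_0(Z)$.
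\end{prop}

\begin{proof}
Let $K=k_0(X_1,\dots,X_r)$, and let $z$ be a closed point of $Z$. If the coordinates of $z$ are algebraically independent over $k_0$, they make $F(z)$ a finite extension of $K$, and we put
$$\rho(z)=\Tr_{F(z)/K}\theta\in\Omega^r_K.$$
Otherwise we put $\rho(z)=0$. We claim that $\rho$ induces a homomorphism on $\CH_0(Z)$.

Let $W\subseteq Z$ be an integral closed curve with function field $L$, and let $f\in L^*$. If the coordinates are algebraically dependent over $k_0$ in $L$, then $\rho$ vanishes at every closed point of $W$. So assume that $K\subseteq L$. Then $L$ is a function field in one variable over each of $F$ and $K$. A place of $L/F$ is centred at a point of $W$ with independent coordinates exactly when it is trivial on $K$. By Theorem \ref{recip}(a),
\begin{equation}\label{sum}
\rho(\dv f)=\sum_{\nu}\nu(f)\,\Tr_{\kappa(\nu)/K}\bigl(\theta|_{\kappa(\nu)}\bigr),
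\end{equation}
where $\nu$ runs over the normalized discrete valuations of $L$ trivial on both $F$ and $K$.

Let $\Gamma$ be the regular projective curve over $K$ with function field $L$. The valuations in (\ref{sum}) are closed points of $\Gamma$, and $\theta$ is regular at them. Let $\nu$ be any other closed point of $\Gamma$, so that $\nu|_F$ is nontrivial. If $\nu|_F$ were polar, then $\nu$ would be positive on $\fm$ and zero on monomials in the $X_i$. This would give $\nu(g)=0$, whereas $g=0$ in $L$. Hence $\theta=J\dlog a_1\wedge\dots\wedge\dlog a_r$ with $\nu(J)>0$. Writing each $a_i$ as a unit times a power of a uniformizer $t$, we get
$$\theta=J\omega+(J/t)\,dt\wedge\omega'$$
with $\omega$ and $\omega'$ regular at $\nu$. So $\theta$ is regular at $\nu$, and $\theta|_{\kappa(\nu)}=0$.

The sheaf $\Omega^r_\Gamma$ is locally free, since $\Gamma$ is regular and $k_0$ is perfect. Thus $\theta\in H^0(\Gamma,\Omega^r_\Gamma)$, and the sum (\ref{sum}) may be extended over all closed points of $\Gamma$. It vanishes by Theorem \ref{recip}(b). This proves the claim.

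In case (P) we have $\rho(x)=dX_1\wedge\dots\wedge dX_r\neq0$, while $r\Omega^r_K=0$. So $[x]\notin r\CH_0(Z)$.

In case (L) we have $\rho(x)=\dlog X_1\wedge\dots\wedge\dlog X_r$. Let $\Lambda\subseteq\Omega^r_K$ be the subgroup generated by the forms $\dlog a_1\wedge\dots\wedge\dlog a_r$. Every $\rho(z)$ lies in $\Lambda$. Indeed, $\Tr_{F(z)/K}\theta$ is the image under $\dlog$ of the norm of the Milnor symbol $\{x_1,\dots,x_r\}$, because over a Galois closure both become the sum of the conjugates of $\theta$.

Embed $K$ in $\mathbb{Q}((X_1))\cdots((X_r))$, and send $\omega\in\Omega^r_K$ to the constant term of $\omega/\rho(x)$. This additive map sends $\dlog a_1\wedge\dots\wedge\dlog a_r$ to the determinant of the exponent vectors of the initial monomials of the $a_i$. So it maps $\Lambda$ into $\mathbb{Z}$, and $\rho(x)$ to $1$. Hence $\rho(x)\notin r\Lambda$, and $[x]\notin r\CH_0(Z)$.
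\end{proof}

Choose $N\geq1$ such that all $\pi^Nx_i$ lie in $\fm$. Let $T$ be a new variable, and put
$$u=\bigl(\pi^N(X_1-x_1),\ \dots,\ \pi^N(X_r-x_r),\ 1+\pi\phi(X)(T-1)\bigr)\in B[T]^{r+1}.$$
We have $u\equiv e_{r+1}$ modulo $\fm$. Since $\pi\phi(x)=1$, the zero scheme of $u$ over $F$ is the reduced point $X=x$, $T=0$. So $u$ is unimodular over $B[T,T^{-1}]$.

\begin{thm}\label{row}
The row $u$ is not completable over $B[T,T^{-1}]$.
\end{thm}

\begin{proof}
Suppose that $u=e_{r+1}\sigma$ with $\sigma\in\GL_{r+1}(B[T,T^{-1}])$. The reduction $\bar\sigma$ of $\sigma$ modulo $\fm$ fixes $e_{r+1}$. Since $R_1/\fm=k_0\subseteq R_1$, we can view $\bar\sigma$ as an invertible matrix over $B[T,T^{-1}]$. After replacing $\sigma$ by $\bar\sigma^{-1}\sigma$, we have $\sigma\equiv1$ modulo $\fm$.

Use $\sigma$ to glue the trivial bundles on $\Spec B[T^{-1}]$ and $\Spec B[T]$ to a bundle $\cE$ on $\PP^1_B$. The rows $e_{r+1}$ and $u$ glue to a section $s$ of $\cE$.

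Every maximal ideal of $B'=(1+\fm B)^{-1}B$ contains $\fm$. By Lemma \ref{rigid}, the bundle $\cE$ on $\PP^1_{B'}$ is pulled back from $\Spec B'$, and then so is its section $s$. Restricting to $T=\infty$ shows that $(\cE,s)\cong(\cO^{r+1},e_{r+1})$ over $B'$. Such an isomorphism exists already over $B_g$ for some $g\in1+\fm B$.

Now invert $\pi$, and let $Z\subseteq\cX$ be the zero set of $g$. Proposition \ref{chern} gives $x\in Z$ and $[x]\in r\CH_0(Z)$. This contradicts Proposition \ref{nondiv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Take $r=d+m-2\geq2$ and $R=R_d$. In case (L) put $v=u$. In case (P) let $v$ be obtained from $u$ by substituting $TX_1$ for $X_1$. This substitution is an automorphism of $B[T,T^{-1}]$. So in both cases $v$ is not completable over $B[T,T^{-1}]$, by Theorem \ref{row}. In both cases $v$ is unimodular over $F\{X_1,\dots,X_r,T\}$. In case (P) this is because the equations $TX_1=x_1$ and $T=0$ are incompatible.

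There are $r+1=(d-1)+m$ variables $X_1,\dots,X_r,T$. Use $d-1$ of them as the variables $Y_j$ of $R_d$. Let $A_0\subseteq B[T,T^{-1}]$ be the ring obtained from $R_d$ by adjoining the other $m$, together with their inverses in case (L). All coefficients of $v-e_{r+1}$ lie in $\fm$, so the entries of $v$ lie in $A_0$. By Lemma \ref{dim}, $v\equiv e_{r+1}$ modulo every prime of $A_0$ containing $\pi$, and $v$ is unimodular over $A_0[1/\pi]$. Thus $v\in\Um_{d+m-1}(A_0)$, and $v$ is not completable over $A_0$.

Case (L) proves the theorem for $k=m$ with $\mathbb{Q}\subseteq R$. Case (P) proves it for $k=0$ in characteristic $p$. In case (P) the module $\ker v$ stays non-free when any $k$ of the $m$ variables are inverted, by $k$ applications of Theorem \ref{known}(a). This proves the theorem for all $k$.
\end{proof}

\begin{rem}
The smallest example has $d=1$, $m=3$ and $p=2$. Here $\pi=1/(x_1^3+x_2^3)$, and we can take $N=2$. The ring $R_1\subseteq\mathbb{F}_2(x_1,x_2)$ has exactly two prime ideals, and the unimodular row
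$$\bigl(\pi^2(TX_1-x_1),\ \pi^2(X_2-x_2),\ 1+\pi(T-1)(T^3X_1^3+X_2^3)\bigr)$$
is not completable over $R_1[X_1,X_2,T]$.
\end{rem}

\begin{cor}
Fix $d\geq1$, $m\geq1$ and $0\leq k\leq m$, and put $n_0=d+\max(2,m)$.
\begin{enumerate}
\item[(a)] The integer $n_0$ is the least one such that $\E_n(A)$ is transitive on $\Um_n(A)$ for all $n\geq n_0$ and all rings $R$ of dimension $d$.
\item[(b)] If $\dim R\leq d$, every finitely generated stably free $A$-module of rank at least $n_0-1$ is free. For $m\leq2$ this covers all ranks $>d$.
\item[(c)] If $m\geq3$, there is a domain $R$ of dimension $d$ such that $A$ has a non-free stably free module of rank $n_0-2>d$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (b) follows from Theorem \ref{upper} by cancelling free summands one at a time. Theorem \ref{lower} gives (c). The two theorems together give (a) for $m\geq3$. For $m\leq2$ take $R=\mathbb{R}[t_0,\dots,t_d]/\langle\sum t_i^2-1\rangle$. The row $(t_0,\dots,t_d)$ is not trivial over $R$, since the identity of the $d$-sphere is not null-homotopic. As $R$ is a retract of $A$, it is not trivial over $A$.
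\end{proof}

Our examples with $k=0$ have positive characteristic, and they leave the following question open. A positive answer would follow from a positive answer to Suslin's question on completing unimodular rows over polynomial extensions of local rings; see \cite{Ra2}.

\begin{ques}
Let $R$ be a $\mathbb{Q}$-algebra of dimension $d$, and let $m\geq3$. Is every finitely generated stably free $R[X_1,\dots,X_m]$-module of rank $>d$ free?
\end{ques}

\end{document}
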